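\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\newtheorem{con}[Def]{Construction}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sh}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Ar}{\operatorname{Ar}}
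\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\title{The limits that an accessible category can have}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the existence of some limits in an accessible category forces the existence of others. A $\lambda$-accessible category with products is either complete, or has limits only for shapes that reduce to coproducts of $\lambda$-small Ore categories. In particular finite products and cofiltered limits, or products and fixed points of group actions, suffice for local presentability. We determine the consequences, in accessible categories, of every class of limit shapes containing the products, and classify the classes that occur in the finitely accessible case by sets of finite simple groups. For an arbitrary class of shapes we decide whether it forces an accessible category to be locally presentable, locally multipresentable, locally polypresentable, or weakly locally presentable. The criterion for local presentability holds also for $\infty$-categories, and yields an adjoint functor theorem.
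\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Accessible categories are commonly sorted by the limits they possess. All limits give the locally presentable categories \cite{GU}, connected limits the locally multipresentable ones \cite{Die}, wide pullbacks the locally polypresentable ones \cite{Lam}, and products the weakly locally presentable ones \cite[Chapter~4]{AR}. Lack and Tendas \cite{LT} brought the characterizations of these four notions into one framework, which applies to any class $\Psi$ of limits having what they call a companion. There the class $\Psi$ is given in advance. This paper is about the question that comes first: which classes of limits can an accessible category have, and when does one class entail another?

For arbitrary categories, entailment is described by the saturation of Albert and Kelly \cite{AK}. For a \emph{set} of shapes, accessibility adds only the splitting of idempotents, because small categories with split idempotents are accessible; compare the end of \cite[Section~4.1]{LT}. But the classes above are proper classes, and for proper classes the situation changes.

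\begin{teo}\label{intro-basic}
The following are equivalent for an accessible category $\A$:
\begin{enumerate}
\item $\A$ is locally presentable;
\item $\A$ has finite products and cofiltered limits;
\item $\A$ has products and fixed-point objects for all group actions.
\end{enumerate}
\end{teo}

Accessibility is essential. The free completion under products of the poset $a<1>b$ satisfies (2) and (3), but has no pullback of $a\to1\leftarrow b$.

Behind this theorem lies a dichotomy. Following \cite{ABLR}, we call a class of small categories a \emph{doctrine}; we allow proper classes. We write $\Lim(\A)$ for the doctrine of all $J$ such that $\A$ has $J$-limits. A category is \emph{Ore} if each cospan in it can be completed to a commutative square. A small category is \emph{$\lambda$-tame} if each of its connected components receives an initial functor from an Ore category with fewer than $\lambda$ arrows.

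\begin{teo}[see Corollary~\ref{dichotomy}]\label{intro-gap}
Let $\A$ be a $\lambda$-accessible category with products. Then either $\A$ is complete or every member of $\Lim(\A)$ is $\lambda$-tame. For each $\lambda$ there is such an $\A$ for which $\Lim(\A)$ consists of exactly the $\lambda$-tame categories.
\end{teo}

This leads to a full answer to the question of entailment in the presence of products. For a set $\Sh$ of small categories, let $\langle\Sh\rangle$ be the doctrine of those $J$ such that every category with split idempotents, products, and $\Sh$-limits has $J$-limits. Thus $\langle\Sh\rangle$ is an ordinary saturation, defined without reference to accessibility.

\begin{teo}[see Theorems~\ref{set-generated} and~\ref{saturation}]\label{intro-sat}
The doctrine of an incomplete accessible category with products is $\langle\Sh\rangle$ for some set $\Sh$ of connected Ore categories. Moreover, if $\Psi$ is any doctrine containing the discrete categories, the following are equivalent for a small category $J$:
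\begin{enumerate}
\item every accessible category with $\Psi$-limits has $J$-limits;
\item $J\in\langle\Sh\rangle$ for every set $\Sh$ of connected Ore categories with $\Psi\subseteq\langle\Sh\rangle$.
\end{enumerate}
\end{teo}

In the finitely accessible case the possible doctrines can be listed. Apart from that of all small categories, they correspond bijectively to the sets of finite simple groups closed under taking simple subquotients (Theorem~\ref{finite}).

For doctrines that need not contain the products, we find those which force each of the four classical notions (Theorem~\ref{criterion}). For local presentability the answer is as follows.

\begin{teo}[see Theorems~\ref{criterion} and~\ref{infinity}, and Corollary~\ref{aft}]\label{intro-crit}
The following are equivalent for a doctrine $\Psi$:
\begin{enumerate}
\item every accessible category with $\Psi$-limits is locally presentable;
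\item every accessible $\infty$-category with $\Psi$-limits is presentable;
\item every functor out of a locally presentable category which preserves $\Psi$-limits is continuous;
\item every poset with $\Psi$-limits is a complete lattice, and there is no $\lambda$ for which all members of $\Psi$ are $\lambda$-tame.
\end{enumerate}
\end{teo}

The closest earlier result known to us is due to Bergman \cite{Ber}. He showed that if a class of modules is closed under $\kappa$-restricted products, then the kernel of any map between its members is an inverse limit of its members. This gives $(2)\Rightarrow(1)$ of Theorem~\ref{intro-basic} for accessibly embedded categories of modules. Construction~\ref{Phi} is a non-additive relative of his restricted products, in the manner of a Boolean power. Filtered colimits are also played against cofiltered limits in the theorem of Gabriel and Ulmer on locally presentable categories with locally presentable opposite; see \cite{GPR} for a recent treatment.

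A second source is universal algebra. Among clones on finite sets, ordered by minor-preserving maps, the clone of idempotent Boolean operations is the unique coatom \cite{BV,VZ}, and finite simple groups appear in the next layer \cite{MS}. Our extremal example is built from the $\lambda$-ary version of that clone. Finally, the adjoint functor theorems of \cite{Ten,AS} reduce the \emph{size} of the limits that an accessible functor must preserve, whereas ours reduces their \emph{shape}.

We do not determine all the consequences of a doctrine that lacks the products. Nor do we know whether every $\langle\Sh\rangle$ is the doctrine of a single accessible category; by Theorem~\ref{intro-sat} it is an intersection of such doctrines when $\Sh$ consists of connected Ore categories.

\subsection*{Outline}
Section~\ref{setting} fixes notation and characterizes the $\lambda$-tame categories by the existence of an invariant Boolean function. In Section~\ref{main} we prove the dichotomy, in a form that applies to enriched categories, and then treat doctrines with and without products. Section~\ref{examples} contains examples, including the proof of Theorem~\ref{intro-basic} and the finitely accessible classification. Section~\ref{higher} deals with $\infty$-categories.

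\section{The general setting}\label{setting}

\subsection{Background}
Limits are small and conical unless we say otherwise. The letters $\kappa,\lambda,\mu,\nu$ denote infinite regular cardinals. A set is \emph{$\lambda$-small} if it has fewer than $\lambda$ elements, and a category is so if its set of arrows is. Connected categories are non-empty. A functor $H\colon I\to J$ is \emph{initial} if each comma category $H/j$ is connected; restriction along $H$ then leaves limits unchanged. We write $BG$ for a group or monoid $G$ seen as a category, so that $BG$-limits are fixed-point objects.

A presheaf $X$ on a small category is \emph{$\lambda$-flat} if every cocone from a $\lambda$-small diagram of representables to $X$ factors through a representable. Equivalently, $X$ is a $\lambda$-filtered colimit of representables. We use the following facts from \cite[Chapter~2]{AR} and \cite{MP}.
\begin{itemize}
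\item The $\lambda$-flat presheaves on a small category form a $\lambda$-accessible category. Every $\lambda$-accessible $\A$ is of this form, for the category $\A_\lambda$ of its $\lambda$-presentable objects. A diagram has a limit in $\A$ just when its limit in presheaves is $\lambda$-flat, and the two limits then agree.
\item An accessible category has split idempotents and is $\lambda$-accessible for arbitrarily large $\lambda$. A small category with split idempotents is accessible.
\item Comma categories of accessible functors are accessible. Complete accessible categories are locally presentable.
\end{itemize}

New limits will be obtained as retracts of old ones.

\begin{lema}\label{retract}
Let $D$ be a diagram in a category $\A$ with split idempotents, and let $\HH$ be a collection of functors $\A\to\Set$ containing the representables. Suppose that, for some $L\in\A$, the set $\lim HD$ is a retract of $HL$, naturally in $H\in\HH$. Then $D$ has a limit, and every $H\in\HH$ preserves it.
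\end{lema}
\begin{proof}
By Yoneda, the natural idempotent on $HL$ is $H\varepsilon$ for an idempotent $\varepsilon$ of $L$. If $E$ splits $\varepsilon$, then $HE\cong\lim HD$ naturally in $H$. By Yoneda again, this isomorphism is induced by a cone from $E$ to $D$. Every $H\in\HH$, and in particular every representable, sends this cone to a limit.
\end{proof}

\begin{obs}\label{enriched}
We shall take $\HH$ to consist of all functors preserving certain given limits. The new limit is then preserved by any functor $F\colon\A\to\B$ preserving the given ones, since each $\B(Z,F-)$ lies in $\HH$.

The same applies over a locally presentable symmetric monoidal closed base $\V$. Suppose that $\A$ underlies a $\V$-category in which the given limits are conical $\V$-limits. Then the functors $\V_0(G,\A(Z,-))$, for $G\in\V$, lie in $\HH$, and so the new limit is a conical $\V$-limit too.
\end{obs}

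\subsection{Means}
For a set $S$, write $0,1\in2^S$ for the constant functions. A subset $S_0\subseteq S$ is a \emph{support} of $t\colon2^S\to2$ if $t(x)$ depends only on $x|_{S_0}$.

\begin{Def}
Let $T_\lambda S$, or simply $TS$, be the set of functions $t\colon2^S\to2$ which have a $\lambda$-small support and satisfy $t(0)=0$ and $t(1)=1$. For $p\colon S\to S'$ put $(p_*t)(x)=t(xp)$.
\end{Def}

If $S_0$ supports $t$ then $p(S_0)$ supports $p_*t$. If $S_0$ and $S_1$ support $t$ then so does $S_0\cap S_1$: when $x$ and $y$ agree on the intersection, compare both with the function equal to $x$ on $S_0$ and to $y$ elsewhere. Since $t(0)\ne t(1)$, no support is empty. Thus \emph{any two supports of an element of $TS$ meet}.

Projections and substitution make $T$ a monad on $\Set$, with $T\emptyset=\emptyset$. It preserves $\lambda$-filtered colimits, so its algebras form a locally $\lambda$-presentable category. Let $\T_\lambda$ be the full subcategory of \emph{non-empty} algebras. It is closed under products and $\lambda$-filtered colimits, and each of its objects is a $\lambda$-filtered colimit of non-empty $\lambda$-presentable algebras. So $\T_\lambda$ is $\lambda$-accessible with products.

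For a small category $J$, let $\Ar(j)$ be the set of all arrows with codomain $j$. Composition makes this a functor $\Ar\colon J\to\Set$ with non-empty values.

\begin{Def}
A \emph{$\lambda$-mean} on $J$ is an element of $\lim T_\lambda\Ar$; that is, a family $t_j\in T_\lambda\Ar(j)$ with $u_*t_i=t_j$ for every $u\colon i\to j$.
\end{Def}

Given a mean, choose a $\lambda$-small support $S_j$ of each $t_j$. Then:
\begin{itemize}
\item[$(*)$] for any $u\colon i\to k$ and $u'\colon i'\to k$ there are $s\in S_i$ and $s'\in S_{i'}$ with $us=u's'$.
\end{itemize}
Indeed $uS_i$ and $u'S_{i'}$ both support $t_k$. In particular $J$ is Ore. Call a subcategory of $J$ \emph{closed} if it is non-empty and contains $S_i$ for each of its objects $i$.

\begin{lema}\label{closed}
Let $J$ be connected, with sets $S_j\subseteq\Ar(j)$ satisfying $(*)$. Then every closed subcategory $I$ is initial and connected, and satisfies $(*)$ with the same sets.
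\end{lema}
\begin{proof}
The last assertion is clear. By $(*)$, any two objects of $I/k$ are joined by a span. Let $v\colon k'\to k$. If $I/k'$ is non-empty then so is $I/k$. Conversely, given $u\colon i\to k$ with $i\in I$, write $us=vs'$ as in $(*)$; the domain of $s$ lies in $I$, so $s'$ is an object of $I/k'$. As $J$ is connected and $I$ is non-empty, every $I/k$ is non-empty. Thus $I$ is initial, and therefore connected.
\end{proof}

\begin{lema}\label{omega}
Let $J$ be connected, with an $\omega$-mean. Then there are a weakly initial object $j_0$ and a finite non-empty subset $L$ of the monoid $M=J(j_0,j_0)$ such that:
\begin{enumerate}
\item $uL=L$ for all $u\in M$;
\item for any $a,a'\colon j_0\to k$ there are $l,l'\in L$ with $al=a'l'$.
\end{enumerate}
The inclusion $B(L\cup\{1\})\to J$ is an initial functor from a finite Ore category.
\end{lema}
\begin{proof}
Each $t_j$ has a least support $S_j$, which is finite, and $S_j\subseteq uS_i$ for every $u\colon i\to j$. Fix $j$, and let $j_0$ be the domain of some $s\in S_j$. Since $s$ factors through every $u\colon i\to j$, the object $j_0$ maps to every object that maps to $j$. In a connected Ore category any two objects receive arrows from a common one, so $j_0$ is weakly initial.

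Put $S=S_{j_0}$. For $u\in M$ we have $S\subseteq uS$, and so $uS=S$ by finiteness. Choose an arrow $r_d\colon j_0\to d$ for each object $d$, and let $L=\{s\,r_{\operatorname{dom}s}\mid s\in S\}$. Then (1) holds, and (2) follows from $(*)$. By (1), $L\cup\{1\}$ is a submonoid of $M$. By (2) it is Ore and its inclusion is initial.
\end{proof}

\begin{prop}\label{tame}
The following are equivalent for a small category $J$:
\begin{enumerate}
\item $J$ is $\lambda$-tame;
\item $J$ has a $\lambda$-mean;
\item $\T_\lambda$ has $J$-limits.
\end{enumerate}
\end{prop}
\begin{proof}
A mean on $J$ amounts to a mean on each component, so in comparing (1) and (2) we may take $J$ to be connected.

$(1)\Rightarrow(2)$. Let $H\colon I\to J$ be initial, with $I$ Ore and $\lambda$-small. For $x\in2^{\Ar(i)}$, put $t_i(x)=1$ just when $x$ is identically $1$ on some non-empty sieve on $i$. Along any $u\colon i\to i'$, the image of a non-empty sieve is a non-empty sieve; so is the inverse image, by the Ore condition. Hence $(t_i)$ is a $\lambda$-mean on $I$. The natural map $\Ar_I\to\Ar_JH$ sends it to an element of $\lim T\Ar_JH\cong\lim T\Ar_J$.

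$(2)\Rightarrow(1)$. If $\lambda=\omega$, use Lemma~\ref{omega}. Otherwise the closed subcategory generated by one object is $\lambda$-small, and Lemma~\ref{closed} applies.

$(2)\Rightarrow(3)$. Given $D\colon J\to\T_\lambda$, choose an element $x_j$ of each $Dj$. Sending $u\colon i\to j$ to $Du(x_i)$ defines a natural map $\Ar\to D$, which extends to $T\Ar\to D$. So the limit of $D$ in the category of all algebras is non-empty.

$(3)\Rightarrow(2)$. The diagram $T\Ar$ of free algebras lies in $\T_\lambda$, and so has a cone with non-empty vertex.
\end{proof}

\begin{es}\label{not-tame}
Every $\lambda$-tame category is Ore. So the shapes for equalizers and pullbacks are never $\lambda$-tame, and $\T_\lambda$ lacks both. The chain $\kappa\op$ is $\lambda$-tame just when $\kappa<\lambda$. For a group $G$, the category $BG$ is $\lambda$-tame just when $|G|<\lambda$, since $(*)$ says that $G=SS^{-1}$.
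\end{es}

\section{Main results}\label{main}

\subsection{The dichotomy}

\begin{con}\label{Phi}
Let $\A$ have non-empty products and $\lambda$-filtered colimits, and fix $f,g\colon X\to Y$ in $\A$. For a non-empty set $S$ put
\[ P(S)=X\times Y^{\,2^S\setminus\{0,1\}}. \]
Let $\pi\colon P(S)\to X$ be the first projection. For $x\in2^S$ let $\pi_x\colon P(S)\to Y$ be the $x$-th projection if $x$ is not constant, and put $\pi_0=f\pi$ and $\pi_1=g\pi$. Then $P$ is a functor on non-empty sets, where $P(p)$ is determined by $\pi P(p)=\pi$ and $\pi_xP(p)=\pi_{xp}$. Now put
\[ \Phi(S)=\colim_{S_0\subseteq S}P(S_0), \]
the colimit being over the $\lambda$-directed poset of non-empty $\lambda$-small subsets of $S$. This too is a functor on non-empty sets. The maps $\pi$ and $\pi_{x|_{S_0}}$ induce maps $\pi\colon\Phi(S)\to X$ and $\pi_x\colon\Phi(S)\to Y$ satisfying
\begin{equation}\label{relations}
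\pi_0=f\pi,\qquad\pi_1=g\pi,\qquad\pi\,\Phi(p)=\pi,\qquad\pi_x\Phi(p)=\pi_{xp}.
\end{equation}
\end{con}

\begin{teo}\label{key}
Let $\A$ be a $\lambda$-accessible category with non-empty products and with $J$-limits, for some $J$ which is not $\lambda$-tame. Then $\A$ has equalizers, and they are preserved by any functor that preserves non-empty products and $J$-limits. If $\A$ underlies a $\V$-category in which the given limits are conical $\V$-limits, then so are the equalizers.
\end{teo}
\begin{proof}
Write $N=\Ar\colon J\to\Set$. By Proposition~\ref{tame} we have $\lim TN=\emptyset$, so the restriction of $TN$ to some component $J'$ of $J$ has empty limit. Given $f,g\colon X\to Y$, let $L=\lim\Phi N$, with projections $q_j$. By \eqref{relations}, the map $r=\pi q_j\colon L\to X$ is the same for all $j\in J'$.

We claim that $fr=gr$. If not, there is $z\colon Z\to L$ with $Z$ $\lambda$-presentable and $frz\ne grz$. For $j\in J'$ define $t_j\colon2^{Nj}\to2$ by
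\[ t_j(x)=1\quad\Longleftrightarrow\quad\pi_xq_jz=grz. \]
Then $t_j(0)=0$ and $t_j(1)=1$. The map $q_jz$ factors through $P(S_0)$ for some $\lambda$-small $S_0\subseteq Nj$, and this $S_0$ supports $t_j$. So $t_j\in TNj$. For $u\colon i\to j$ in $J'$ we have $\pi_xq_j=\pi_x\Phi(Nu)q_i=\pi_{x\circ Nu}\,q_i$, whence $t_j=(Nu)_*t_i$. This contradicts the choice of $J'$, and proves the claim.

Let $H\colon\A\to\Set$ preserve non-empty products and $J$-limits, and let $E_H\subseteq HX$ be the equalizer of $Hf$ and $Hg$. By the claim, $Hr$ maps $HL$ into $E_H$. We construct a section.

Given $a\in E_H$, put $b=Hf(a)=Hg(a)$. Let $a_S\in HP(S)$ be the element with first component $a$ and all other components $b$. Then $H\pi_x(a_S)=b$ for \emph{every} $x\in2^S$, so $HP(p)(a_S)=a_{S'}$ for every $p\colon S\to S'$. Hence the image $\hat a_S\in H\Phi(S)$ of $a_{S_0}$ is independent of the non-empty $\lambda$-small subset $S_0\subseteq S$, and $H\Phi(p)(\hat a_S)=\hat a_{S'}$. The family $(\hat a_{Nj})_j$ is therefore an element of $\lim H\Phi N\cong HL$, and $Hr$ sends it to $a$.

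This exhibits $E_H$ as a retract of $HL$, naturally in $H$. Now apply Lemma~\ref{retract} and Remark~\ref{enriched}.
\end{proof}

Together with Proposition~\ref{tame}, this gives:

\begin{cor}\label{dichotomy}
If $\A$ is $\lambda$-accessible with products, then either $\A$ is complete or $\Lim(\A)\subseteq\Lim(\T_\lambda)$. The latter doctrine consists of the $\lambda$-tame categories.
\end{cor}

\subsection{Doctrines containing the products}
If $I\to J$ is initial, a category with $I$-limits has $J$-limits. The converse fails, since a diagram on $I$ need not extend to $J$. So the dichotomy does not by itself show that $\Lim(\A)$ is generated by a set. For that we glue diagrams together by a reduced product.

\begin{teo}\label{set-generated}
Let $\A$ be an accessible category with products which is not complete. Then $\Lim(\A)=\langle\Sh\rangle$ for some set $\Sh$ of connected Ore categories.
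\end{teo}
\begin{proof}
Take an uncountable $\lambda$ for which $\A$ is $\lambda$-accessible, and regard $\A$ as the category of $\lambda$-flat presheaves on $\A_\lambda$. Take $\kappa\ge\lambda$ greater than the number of $\lambda$-small diagrams in $\A_\lambda$, counted up to isomorphism. Let $\Sh$ be a set of representatives of the $\kappa$-small connected members of $\Lim(\A)$. These are Ore by Corollary~\ref{dichotomy}, and $\langle\Sh\rangle\subseteq\Lim(\A)$.

The components of a member of $\Lim(\A)$ are again members, as we can extend diagrams by the terminal object. So it suffices to show that each connected $J\in\Lim(\A)$ has a $\kappa$-small initial subcategory lying in $\Lim(\A)$.

By Corollary~\ref{dichotomy} and Proposition~\ref{tame}, $J$ has a $\lambda$-mean. Choose $\lambda$-small supports $S_j$ and a $\lambda$-small closed subcategory $J_0$. The $\kappa$-small closed subcategories containing $J_0$ form a $\kappa$-directed poset $\I$ with union $J$. By Lemma~\ref{closed}, each $I\in\I$ is initial in $J$, and $J_0$ is initial in each $I$.

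Suppose that no $I\in\I$ lies in $\Lim(\A)$. For each $I$ choose $D_I\colon I\to\A$ whose limit $L_I$ in presheaves is not $\lambda$-flat. Choose also a $\lambda$-small diagram $d_I$ in $\A_\lambda$ and a cocone $c_I\colon d_I\to L_I$ that factors through no representable. Since $\I$ is $\kappa$-directed, there is a cofinal subset $\I'\subseteq\I$ on which $d_I$ is a single diagram $d$. Define $D\colon J\to\A$ by
\[ D(j)=\colim_{I\in\I',\ j\in I}\ \prod_{I'\in\I',\ I'\supseteq I}D_{I'}(j), \]
where the transition maps are projections. This is a functor because each arrow of $J$ lies in all sufficiently large $I$. Its limit can be computed over $J_0$, and $J_0$-limits of presheaves commute with products and with $\lambda$-filtered colimits. Hence
\[ \lim D\cong\colim_{I\in\I'}\ \prod_{I'\in\I',\ I'\supseteq I}L_{I'}. \]

This presheaf is $\lambda$-flat, as $J\in\Lim(\A)$. So the cocone $d\to\lim D$ induced by the $c_{I'}$ factors through a representable. The factorization involves one element and fewer than $\lambda$ equations, so it exists already at some stage $I$ of the colimit. Projecting to the factor $L_I$ gives a factorization of $c_I$, which is a contradiction.
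\end{proof}

We next show that accessible categories have no further limits than those forced by a given set $\Sh$. The chain argument in the following lemma is that of Positselski \cite[Theorem~6.1]{Pos}, and the category $I^{(\nu)}$ is taken from Henry \cite{Hen}.

\begin{lema}\label{flat}
Let $\nu<\mu$, and let $\B$ be a small category with weak $\mu$-small colimits and with colimits of $\nu$-chains. Then the $\mu$-flat presheaves on $\B$ are closed under products, and under $I$-limits for every $\mu$-small $I\in\Lim(\B)$.
\end{lema}
\begin{proof}
Choose a weak colimit $w_d$ of each $\mu$-small diagram $d$. A presheaf $X$ is $\mu$-flat just when each map $X(w_d)\to\lim Xd$ is surjective, and this condition is stable under products.

Now let $(X_i)_{i\in I}$ be a diagram of $\mu$-flat presheaves. Let $d$ be a $\mu$-small diagram in $\B$, and $c\colon d\to\lim X_i$ a cocone, with components $c_i$. Let $I^{(\nu)}$ have objects $(i,\alpha)$ with $i\in I$ and $\alpha<\nu$. Its non-identity arrows $(i',\alpha')\to(i,\alpha)$ are the arrows $i'\to i$ of $I$, provided that $\alpha'<\alpha$. We construct a functor $b\colon I^{(\nu)}\to\B$ and factorizations
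\[ d\longrightarrow b(i,\alpha)\longrightarrow X_i \]
of the $c_i$, compatible with all the arrows of $I^{(\nu)}$.

Proceed by induction on $\alpha$. Consider the diagram formed by $d$ and by one copy of $b(i',\alpha')$ for each non-identity arrow $(i',\alpha')\to(i,\alpha)$. Its further arrows are the cocones from $d$ already chosen, and the maps given by commutative triangles over $(i,\alpha)$. This diagram is $\mu$-small and has a cocone to $X_i$. Factor this cocone through a representable $b(i,\alpha)$; the factorization supplies all the data needed at $(i,\alpha)$.

Let $b_i=\colim_\alpha b(i,\alpha)$ in $\B$, along the arrows given by $1_i$. The arrows $(i,\alpha)\to(i',\alpha+1)$ make $i\mapsto b_i$ a functor on $I$. Each $X_i$ is a $\mu$-filtered colimit of representables, so it sends colimits of $\nu$-chains to limits. We therefore obtain maps $b_i\to X_i$, natural in $i$, and natural factorizations $d\to b_i\to X_i$ of the $c_i$. Thus $c$ factors through the representable $\lim b_i$.
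\end{proof}

\begin{prop}\label{separate}
Let $\Sh$ be a set of connected Ore categories, and $J\notin\langle\Sh\rangle$. Then some accessible category has products and $\Sh$-limits but lacks $J$-limits.
\end{prop}
\begin{proof}
Let $\PP$ be the closure of the representables in $[J,\Set]$ under coproducts, retracts, and $I\op$-colimits for $I\in\Sh$. A category with split idempotents, products and $\Sh$-limits has limits weighted by any $P\in\PP$. As $J\notin\langle\Sh\rangle$, the terminal weight is not in $\PP$. Hence \emph{no object of $\PP$ has a global element}.

Take $\lambda$ such that $J$ and all members of $\Sh$ are $\lambda$-small. Let $\C\subseteq\PP$ be the full subcategory of connected functors with fewer than $\lambda$ elements in all. It is essentially small, contains the representables, and is closed under retracts. Let $\F\subseteq\PP$ consist of the coproducts of objects of $\C$. By connectedness, $\F$ is the category of families of objects of $\C$.

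We claim that $\F$ is closed in $[J,\Set]$ under $I\op$-colimits for $I\in\Sh$. Given $Q\colon I\op\to\F$, let $E$ be the category of pairs $(i,C)$, with $C$ a component of $Q_i$. Its arrows are the arrows of $I\op$ that send the one component into the other. The diagram $Q$ is a coproduct of diagrams indexed by the components of $E$, so we may suppose $E$ connected. Then $\colim Q=\colim_{(i,C)\in E}C$ is connected, and lies in $\PP$. Since $I$ is Ore, every span in $E$ can be completed to a commutative square, and so any two objects of $E$ map to a common one. Thus, for any fixed $e\in E$, the colimit is covered by those $C$ for which there is an arrow $e\to(i,C)$. There are fewer than $\lambda$ of these, so $\colim Q\in\C$. This proves the claim.

The category $\C\op$ is accessible. So we can choose $\nu\ge\lambda$ such that $\C$ has $\nu\op$-limits and a skeleton of $\C$ has at most $\nu$ arrows. Put $\mu=\nu^+$ and $\theta=2^\nu$, so that $\theta^\nu=\theta$. Let $\F_\theta\subseteq\F$ consist of the families with at most $\theta$ members. It has the following properties.
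\begin{enumerate}
\item It has $I\op$-colimits for $I\in\Sh$, by the claim.
\item It has $\nu\op$-limits. The limit of a chain of families is indexed by the limit of the indexing sets, which has size at most $\theta^\nu$. Its members are the limits in $\C$ of the corresponding chains.
\item It has weak $\mu$-small limits. Given a $\mu$-small diagram, take the coproduct of the vertices of all cones whose vertex is in a skeleton of $\C$. There are at most $\theta^\nu$ such cones.
\end{enumerate}

By Lemma~\ref{flat}, the accessible category of $\mu$-flat presheaves on $\F_\theta\op$ has products and $\Sh$-limits. It contains the diagram $j\mapsto J(j,-)$ of shape $J$. Flat presheaves are non-empty, so a cone over this diagram would give one with vertex some $P\in\F_\theta\op$. That would be a global element of $P$. Hence the diagram has no limit.
\end{proof}

\begin{teo}\label{saturation}
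Let $\Psi$ be a doctrine containing the discrete categories. The following are equivalent for a small category $J$:
\begin{enumerate}
\item every accessible category with $\Psi$-limits has $J$-limits;
\item $J\in\langle\Sh\rangle$ for every set $\Sh$ of connected Ore categories with $\Psi\subseteq\langle\Sh\rangle$.
\end{enumerate}
\end{teo}
\begin{proof}
$(1)\Rightarrow(2)$. If $\Psi\subseteq\langle\Sh\rangle$ and $J\notin\langle\Sh\rangle$, then the category of Proposition~\ref{separate} has $\Psi$-limits but lacks $J$-limits.

$(2)\Rightarrow(1)$. Let $\A$ be accessible with $\Psi$-limits. If $\A$ is not complete, then $\Psi\subseteq\Lim(\A)=\langle\Sh\rangle$ for an $\Sh$ as in Theorem~\ref{set-generated}. So $J\in\Lim(\A)$.
\end{proof}

\subsection{Arbitrary doctrines}
We shall test a doctrine against the categories $\T_\lambda$, against groups, and against three kinds of poset.
\begin{itemize}
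\item The poset $P_\vee=\{a>0<b\}$ lacks $J$-limits just when $J$ is empty.
\item The poset $P_\wedge=\{a<1>b\}$ lacks $J$-limits just when some functor $J\to P_\wedge$ takes both values $a$ and $b$. This means that some two objects of $J$ receive no arrows from a common object.
\item The chain $\kappa\op$ lacks $J$-limits just when some functor $J\to\kappa\op$ has image unbounded in $\kappa$.
\end{itemize}

\begin{lema}\label{products}
Let $\A$ have split idempotents.
\begin{enumerate}
\item Suppose that $\A$ has $J$-limits for some $J\notin\Lim(P_\wedge)$, and that either $\A$ has a terminal object or $J$ has more than one component. Then $\A$ has binary products.
\item Suppose that $\A$ has binary products and, for each $\kappa$, has $J$-limits for some $J\notin\Lim(\kappa\op)$. Then $\A$ has non-empty products.
\end{enumerate}
These products are preserved by any functor preserving the limits assumed.
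\end{lema}
\begin{proof}
We use Lemma~\ref{retract}. Let $H\colon\A\to\Set$ preserve the limits assumed.

(1). Take $\rho\colon J\to P_\wedge$ with both $a$ and $b$ among its values. If $J$ has more than one component, choose $\rho$ to avoid the value $1$. Given $X$ and $Y$, let $D$ be constant at $X$ on $\rho^{-1}(a)$, constant at $Y$ on $\rho^{-1}(b)$, and terminal elsewhere. Then $H(\lim D)\cong(HX)^m\times(HY)^n$, where $m$ and $n$ are the non-empty sets of components of the two fibres. This has $HX\times HY$ as a natural retract.

(2). Argue by induction on the number of factors. A product of singular size is an iterated product of smaller sizes, so consider a family $(X_\xi)_{\xi<\kappa}$ with $\kappa$ regular. Take $\rho\colon J\to\kappa\op$ with unbounded image. Put $D(j)=\prod_{\xi\le\rho(j)}X_\xi$, with projections as transition maps. Then
\[ H(\lim D)\cong\prod_{\xi<\kappa}(HX_\xi)^{n_\xi}, \]
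where $n_\xi$ is the set of components of the full subcategory $\{j\mid\rho(j)\ge\xi\}$. Each $n_\xi$ is non-empty, so $\prod_\xi HX_\xi$ is a natural retract.
\end{proof}

\begin{teo}\label{criterion}
Let $\Psi$ be a doctrine. In each row below, every accessible category with $\Psi$-limits has the limits on the left if and only if none of the categories on the right has $\Psi$-limits. Here $\kappa$ and $\lambda$ range over all infinite regular cardinals, and $G$ over all non-trivial groups.
\begin{center}
\begin{tabular}{lll}
\textnormal{(1)}& products & $P_\vee,\ P_\wedge,\ \kappa\op$\\
\textnormal{(2)}& all limits & $P_\vee,\ P_\wedge,\ \kappa\op,\ \T_\lambda$\\
\textnormal{(3)}& wide pullbacks & $P_\wedge,\ \kappa\op,\ \T_\lambda$\\
\textnormal{(4)}& connected limits & $P_\wedge,\ \kappa\op,\ \T_\lambda,\ BG$
\end{tabular}
\end{center}
\end{teo}
\begin{proof}
Each category on the right is accessible and lacks some of the limits on the left. This proves necessity. For sufficiency, let $\A$ be accessible with $\Psi$-limits.

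(1). The empty category is in $\Psi$, so $\A$ has a terminal object. Now use Lemma~\ref{products}.

(2). By (1), $\A$ has products. If $\A$ is $\lambda$-accessible, then some $J\in\Psi$ is not $\lambda$-tame, and Theorem~\ref{key} gives equalizers.

(3). If $\Psi$ contains the empty category, then $\A$ is complete by (2). If some member of $\Psi$ has more than one component, then $\A$ has non-empty products and equalizers, by Lemma~\ref{products} and Theorem~\ref{key}, and so has all non-empty limits. In both cases (3) and (4) follow. So suppose from now on that all members of $\Psi$ are connected. Each slice $\A/X$ is then accessible, with $\Psi$-limits and a terminal object, and so is complete by (2). Hence $\A$ has wide pullbacks.

(4). We use polyinitial objects, as in \cite{Lam}; for the role of groups compare \cite{Par}. Let $D$ be a connected diagram in $\A$, and $E$ its limit in presheaves on $\A_\lambda$, where $\A$ is $\lambda$-accessible. The comma category $\B=E/\A$ is accessible and has $\Psi$-limits, and $D$ lifts to it. It suffices to find a cone over $D$ in $\B$, since this exhibits $E$ as a retract of an object of $\A$.

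Let $X\in\B$ be an object of the diagram. As in (3), $\B$ has wide pullbacks and $\B/X$ is locally presentable. Let $Z\to X$ be an initial object of $\B/X$. Every arrow of $\B$ into $Z$ has a section, so the endomorphisms of $Z$ form a group $G$.

Suppose that $G$ is non-trivial. Then some diagram $J\to BG$ with $J\in\Psi$ has no limit. Since $J$ is connected, any cone in $BG$ would be a limit, so there is no cone. But the limit of this diagram in $\B$ maps to $Z$, and therefore receives an arrow from $Z$. This gives a cone in $BG$, a contradiction. So $G$ is trivial.

Given $u\colon Z\to Y$ and $v\colon Y'\to Y$ in $\B$, the projection from their pullback to $Z$ has a section. So $u$ factors through $v$. It follows that $Z$ maps to every object in its component of $\B$. Taking $Y'=Z$ shows that it does so uniquely. This gives the required cone.
\end{proof}

\begin{cor}\label{aft}
The following are equivalent for a doctrine $\Psi$:
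\begin{enumerate}
\item every accessible category with $\Psi$-limits is locally presentable;
\item every functor out of a locally presentable category which preserves $\Psi$-limits is continuous;
\item every accessible functor between locally presentable categories which preserves $\Psi$-limits has a left adjoint.
\end{enumerate}
\end{cor}
\begin{proof}
$(1)\Rightarrow(2)$ follows from Theorem~\ref{criterion} and the preservation statements in Lemma~\ref{products} and Theorem~\ref{key}. $(2)\Rightarrow(3)$ holds because a continuous accessible functor between locally presentable categories has a left adjoint \cite[Theorem~1.66]{AR}.

$(3)\Rightarrow(1)$. Suppose that a category $\T$ from row (2) of Theorem~\ref{criterion} has $\Psi$-limits, and write $\mathbf2=\{0<1\}$. If $\T=P_\vee$, then $0\colon\mathbf1\to\mathbf2$ preserves $\Psi$-limits but is not continuous. Otherwise $\T$ consists of the non-initial objects of a locally presentable category $\K$ with a strict initial object: adjoin a least element to the poset, or allow the empty algebra. Consider the functor $\K\to\mathbf2$ taking the value $1$ exactly on $\T$. It is cocontinuous, and preserves $J$-limits just when $J\in\Lim(\T)$. So again (3) fails.
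\end{proof}

\begin{obs}
Rows (1) and (2) of Theorem~\ref{criterion} hold, with the same test categories, for any class of weights $W\colon C\to\Set$. Such a weighted limit is the conical limit of the composite with $\operatorname{El}(W)\to C$, and the proofs need only such composites. If a test poset lacks $W$-limits, the functor $\rho$ of Lemma~\ref{products} can be taken to factor through $C$. If $\T_\lambda$ lacks $W$-limits then, as in Proposition~\ref{tame}, there is no natural transformation $W\to T\Ar_C$. The composite $N\colon\operatorname{El}(W)\to\Set$ with $\Ar_C$ then has non-empty values and satisfies $\lim TN=\emptyset$. Nothing else about $N$ is used in Theorem~\ref{key}.
\end{obs}

\section{Examples}\label{examples}

\subsection{Cofiltered limits and fixed points}

\begin{proof}[Proof of Theorem~\ref{intro-basic}]
Clearly (1) implies (2) and (3). Let $\A$ be $\lambda$-accessible. Under (2), $\A$ has all products, these being cofiltered limits of finite ones, and we apply Theorem~\ref{key} with $J=\lambda\op$. Under (3), we apply it with $J=BG$ for a group $G$ of cardinality $\lambda$.
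\end{proof}

\begin{es}
An accessible additive category with cofiltered limits is locally presentable. By Corollary~\ref{aft}, an accessible functor between locally presentable categories has a left adjoint if and only if it preserves finite products and cofiltered limits.
\end{es}

\begin{es}
The underlying category of an accessible $\V$-category is accessible \cite[Section~3]{LTv}. So Theorem~\ref{key} shows that an accessible $\V$-category with products, powers, and conical cofiltered limits is complete, and hence locally presentable.

For $\V=\mathbf{Cat}$, products and powers are flexible limits. Consider an accessible 2-category with flexible limits, as in \cite[Section~4.4]{LT}, which is not locally presentable. Then it lacks $\kappa\op$-limits for all sufficiently large $\kappa$, and lacks $BG$-limits for all sufficiently large groups $G$.
\end{es}

\subsection{The finitely accessible case}
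Call a set $\Sigma$ of isomorphism classes of finite simple groups \emph{hereditary} if it contains every simple subquotient of its members. Write $\langle\Sigma\rangle$ for $\langle\{BG\mid G\in\Sigma\}\rangle$.

\begin{lema}\label{group}
For each connected $\omega$-tame $J$ there is a finite group $G$ such that a category with products and split idempotents has $J$-limits just when it has $BG$-limits.
\end{lema}
\begin{proof}
Take $j_0$, $M$ and $L$ as in Lemma~\ref{omega}. The finite semigroup $L$ contains an idempotent $e$. Each element of $M$ permutes $L$ by left multiplication, so $el=l$ for all $l\in L$. Put $G=Le=Me\subseteq L$. This is a finite left-cancellative monoid with identity $e$, and hence a group.

The limit of $D\colon J\to\A$ is the fixed-point object for the action of $L\cup\{1\}$ on $Dj_0$. An element is fixed by $L$ just when it is fixed by $G=Le$, which contains $e$. So this limit is obtained by splitting $De$ and then taking $G$-fixed points.

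Conversely, let $Q(k)=\{h\colon k\to j_0\mid eh=h\}$. This is a contravariant functor from $J$ to $G$-sets. The actions are free: if $gh=h$, choose $r\colon j_0\to k$; then $hre\in G$ is fixed by $g$, so $g=e$. Given an object $X$ with a $G$-action, the set of $G$-maps $Q(k)\to\A(Z,X)$ is therefore represented, as a functor of $Z$, by a power $Dk$ of $X$. Every $h\in Q(k)$ is the restriction of $e\in Q(j_0)$ along $h$, so $\colim Q=1$. Hence cones from $Z$ to $D$ correspond to $G$-fixed elements of $\A(Z,X)$, and $\lim D$ is the fixed-point object of $X$.
\end{proof}

\begin{teo}\label{finite}
The assignment $\Sigma\mapsto\langle\Sigma\rangle$ is a bijection from the hereditary sets of finite simple groups to the doctrines $\Lim(\A)$, where $\A$ is finitely accessible with products and not complete.
\end{teo}
\begin{proof}
In any category with products, the finite groups $G$ for which $BG$-limits exist are closed under quotients. They are closed under extensions, by taking fixed points in two steps. They are also closed under subgroups, since a coinduced object is a finite power. So such a group belongs to this class just when all its composition factors do.

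Given $\A$, let $\Sigma$ consist of the finite simple $G$ with $BG\in\Lim(\A)$. This is hereditary, and $\langle\Sigma\rangle\subseteq\Lim(\A)$. If $J\in\Lim(\A)$, then each component of $J$ lies in $\Lim(\A)$, and is $\omega$-tame by Corollary~\ref{dichotomy}. The group attached to it by Lemma~\ref{group} has its composition factors in $\Sigma$. Hence each component lies in $\langle\Sigma\rangle$, and so does $J$. Thus $\Lim(\A)=\langle\Sigma\rangle$.

It remains to show that each hereditary $\Sigma$ arises in this way; it can then be recovered from $\langle\Sigma\rangle$. Consider sets $X$ equipped, for each $G\in\Sigma$, with an operation $m_G\colon X^G\to X$ satisfying
\[ m_G\big((x_{gh})_{h\in G}\big)=m_G\big((x_h)_{h\in G}\big)\qquad(g\in G). \]
These form a finitary variety. Its non-empty members form a finitely accessible category $\A$ with products. If $G\in\Sigma$ acts on $X\in\A$ and $x\in X$, then $m_G((hx)_h)$ is a fixed point. So $\A$ has $BG$-limits.

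The free algebra on a set $S$ is the union of the sets
\[ S_0=S,\qquad S_{n+1}=S\sqcup\coprod_{G\in\Sigma}(S_n)^G/G. \]
Each element has a well-defined non-empty set of variables. So the two insertions of the free algebra on one generator into that on two have disjoint images, and $\A$ lacks equalizers.

Finally, let $H\notin\Sigma$ be a finite simple group, acting on $S=H$ by translation. We show by induction that $H$ has no fixed point in $S_n$; the argument is like one in \cite{MS}. Suppose that $H$ fixes the $G$-orbit $O$ of some $x\in(S_n)^G$. The actions of $H$ and $G$ commute, so we get a homomorphism from $H$ to the automorphism group of the transitive $G$-set $O$. This group is a subquotient of $G$. As $H$ is simple and $\Sigma$ is hereditary, the homomorphism is trivial. Then $H$ fixes each coordinate of $x$, contrary to the inductive hypothesis. So the action of $H$ on the free algebra has no cone in $\A$, and $\A$ lacks $BH$-limits.
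\end{proof}

There are thus continuum many such doctrines, since any set of cyclic groups of prime order is hereditary.

\begin{es}
Let $R=k[x]/(x^2)$ for a field $k$ of characteristic $p>0$. The flat $R$-modules are the free ones, and form a finitely accessible category with products. If $p$ does not divide $|G|$, then $G$-fixed points are retracts, and so exist. But the automorphism $(a,b)\mapsto(a+xb,b)$ of $R^2$ has order $p$, and its module of fixed points is not free. So here $\Sigma$ consists of the simple groups of order prime to $p$.
\end{es}

\section{Accessible $\infty$-categories}\label{higher}

In an $\infty$-category the object $L$ of Theorem~\ref{key} need not retract onto the equalizer. The first half of that proof still produces a cone, and this is enough once we pass to a comma category. Our reference for accessible $\infty$-categories is \cite[Section~5.4]{Lur}. We write $hK$ for the homotopy category of $K$.

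\begin{teo}\label{infinity}
The following are equivalent for a class $\Psi$ of small $\infty$-categories:
\begin{enumerate}
\item every accessible $\infty$-category with $\Psi$-limits is presentable;
\item every accessible category with $hK$-limits for all $K\in\Psi$ is locally presentable.
\end{enumerate}
\end{teo}
\begin{proof}
$(1)\Rightarrow(2)$. An accessible category is accessible as an $\infty$-category, and has $K$-limits just when it has $hK$-limits.

$(2)\Rightarrow(1)$. Let $\A$ be accessible with $\Psi$-limits. For each test category in row (2) of Theorem~\ref{criterion}, there is $K\in\Psi$ such that the test category lacks $hK$-limits. In particular $\A$ has a terminal object.

The diagrams in Lemma~\ref{products} are restrictions of diagrams indexed by $P_\wedge$ or $\kappa\op$, and so make sense in $\A$. Their limits are computed as before, with the sets $m$, $n$, $n_\xi$ replaced by the classifying spaces of the corresponding full subcategories of $K$. These spaces are non-empty, so the desired product of representables is again a retract of a representable. Since $\A$ is idempotent complete, it has products.

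If $\A$ is $\mu$-accessible, embed it in the $\infty$-category $\K$ of presheaves on its $\mu$-compact objects. The embedding preserves $\mu$-filtered colimits and all existing limits. Given a parallel pair in $\A$, let $E$ be its equalizer in $\K$, and put $\B=\A\times_\K\K_{E/}$. This is accessible, and has products and $\Psi$-limits. The pair lifts to a pair $f,g\colon X\to Y$ in $\B$. It suffices to find $w\colon Z\to X$ in $\B$ with $fw\simeq gw$. Indeed, this is a cone over the original pair which receives a map from the terminal cone $E$, so that $E$ is a retract of an object of $\A$.

Choose $\lambda$ such that $\B$ is $\lambda$-accessible, and $K\in\Psi$ such that $hK$ is not $\lambda$-tame. For a non-empty set $S$, let $P(S)$ be the pullback of $Y^{2^S}\to Y^{\{0,1\}}$ along $(f,g)$. This is formed in presheaves on $\B$ and is functorial in $S$. It is represented by $X\times Y^{2^S\setminus\{0,1\}}$. Let $\Phi$ be the left Kan extension of the restriction of $P$ to non-empty $\lambda$-small sets. It is given by the colimit formula of Construction~\ref{Phi}, and \eqref{relations} holds in $h\B$.

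Let $L$ be the limit of the composite of $K\to hK$ with $\Phi\Ar$, and define $r\colon L\to X$ as in Theorem~\ref{key}. Choose any $z\colon Z\to L$ with $Z$ $\lambda$-compact. If $frz\not\simeq grz$, then the formula for $t_j$ in that proof, read in $h\B$, gives a $\lambda$-mean on a component of $hK$ that has none. So $w=rz$ is as required.

Thus $\A$ has products and equalizers, and is complete. It is a full subcategory of the presentable $\infty$-category $\K$, closed under limits and $\mu$-filtered colimits. Any such subcategory is presentable \cite{RS}.
\end{proof}

Combining this with Theorem~\ref{intro-basic}, we obtain:

\begin{cor}
The following are equivalent for an accessible $\infty$-category $\A$:
\begin{enumerate}
\item $\A$ is presentable;
\item $\A$ has finite products and cofiltered limits;
\item $\A$ has products and homotopy fixed points for all actions of discrete groups.
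\end{enumerate}
\end{cor}

\end{document}
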